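\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{subsection}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\Mar}{\mathrm M}
\newcommand{\Lag}{\mathrm L}
\newcommand{\Qr}{Q_{\mathrm{red}}}
\newcommand{\Qb}{Q_{\mathrm{blue}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\title{The minima of binary quadratic diforms of large level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
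Milea, Shelley and Weissman used topographs to bound the minimum $\mu_Q$ of an indefinite binary quadratic diform of level $\sigma=2$ or $3$. Sharp bounds are known only one level at a time. We study the inequality $\mu_Q\le\sqrt\Delta/t$ at all large levels, and find a threshold at $3.334384\ldots$, where the Markoff spectrum reaches dimension one. Above it, every large level has infinitely many exceptional diforms, and their rivers cover a positive proportion of the topograph. Below it, that proportion tends to zero. For some $t>3$, almost every level has no exceptions at all. As an application, every large integer $\sigma$ admits a quadratic irrational $\xi$ such that the periods of $\xi$ and $\sigma\xi$ contain only the digits $1$ and $2$.
\end{abstract}
\maketitle

\section{Diforms and their minima}

Fix a positive integer $\sigma$, the \emph{level}. A \emph{divector} is a vector $(u,v\sqrt\sigma)$ or $(u\sqrt\sigma,v)$ with $u,v\in\ZZ$. A \emph{binary quadratic diform} is a function $Q(x,y)=ax^2+b\sqrt\sigma\,xy+cy^2$ on divectors, and its discriminant is $\Delta=\sigma(b^2\sigma-4ac)$. In \cite{MSW}, Milea, Shelley and Weissman introduce diforms with $\sigma=2,3$ and $a,b,c\in\ZZ$. We allow every level and real coefficients, and call $Q$ \emph{integral} when $a,b,c\in\ZZ$. All forms will have $\Delta>0$. Write $\mu_Q$ for the infimum of $|Q|$ on nonzero divectors.

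The two kinds of divectors give two binary quadratic forms (BQFs) of discriminant $\Delta$, namely $\Qr(u,v)=Q(u,v\sqrt\sigma)$ and $\Qb(u,v)=Q(u\sqrt\sigma,v)$. They satisfy
\[
\Qb\circ M_\sigma=\sigma\Qr,\qquad M_\sigma=\diag(1,\sigma),
\]
and every pair of real BQFs related in this way comes from a diform.

\subsection{Minimum value bounds}

In \cite[\S3.2]{MSW}, it is proved that a nondegenerate indefinite integral diform satisfies $\mu_Q\le\sqrt{\Delta/10}$ if $\sigma=2$, and $\mu_Q\le\sqrt{2\Delta/25}$ if $\sigma=3$, apart from the multiples of one and two classes respectively.

Call $Q$ \emph{$t$-exceptional} if $\mu_Q>\sqrt\Delta/t$. The Markoff value of a BQF $f$ is $\Mar(f)=\sqrt{\Delta(f)}/\inf_{\ZZ^2\setminus0}|f|$, so $Q$ is $t$-exceptional exactly when $\Mar(\Qr)<t$ and $\Mar(\Qb)<t$. Let $h(\sigma)$ be the largest $t$ for which level $\sigma$ has no $t$-exceptional diform. Thus $\mu_Q\le\sqrt\Delta/h(\sigma)$ is the optimal bound at level $\sigma$.

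For a prime $p$, the number $h(p)$ is the lowest point of the $p$-Markoff and $p$-Lagrange spectra of O'Dorney \cite{OD}. Schmidt \cite{Schmidt} determines the initial discrete part of the spectrum for $p=2,3,5$, and Vulakh \cite{Vulakh} for $p=13$. Cha and Kim \cite{CK} treat the related spectra of Hecke groups. The closest work to ours is \cite{DDOW}, where Dong, Dupont, O'Dorney and Waitkus compute $h(p)$ for each prime $p<2000$. The largest value they find is $h(67)=3.678\ldots$. They show that $67$ is the only prime in their range with no irrational $\xi$ for which the continued fractions of $\xi$ and $p\xi$ both end in $1$s and $2$s.

\subsection{A threshold for all large levels}

If $f$ has roots $[0;m_1,m_2,\ldots]$ and $-[m_0;m_{-1},\ldots]$, then Perron's formula \cite[Ch.~1]{CF} reads
\[
\Mar(f)=\sup_{i\in\ZZ}\big([m_i;m_{i+1},\ldots]+[0;m_{i-1},m_{i-2},\ldots]\big).
\]
The limit superior as $i\to+\infty$ is the Lagrange value $\Lag(\xi)$ of the first root $\xi$. Let $K_t$ be the set of first roots of those sequences whose Markoff value is at most $t$, and let $D(t)$ be its upper box dimension. In \cite{Moreira}, Moreira proves that $D$ is continuous and nondecreasing, that $D(3)=0$, and that the Markoff spectrum below $t$ has dimension $\min(1,2D(t))$. Matheus, Moreira, Pollicott and Vytnova \cite[\S2]{MMPV} locate the point $t_1=3.334384\ldots$ where $D$ reaches $1/2$. They do so with Cantor sets of dimension strictly below and strictly above $1/2$, which give
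\[
D(t)<1/2\ \text{ for } t<3.334384,\qquad D(t)>1/2\ \text{ for } t>3.334385 .
\]

We measure the exceptional diforms by their rivers. Put $\Gamma=SL_2(\ZZ)$. An oriented edge of Conway's topograph \cite{Conway} is a matrix $\pm\gamma\in\Gamma$. It lies on the river of $f$ if $f$ takes opposite signs on the columns of $\gamma$. The group $\Gamma^0(\sigma)=\Gamma\cap M_\sigma^{-1}\Gamma M_\sigma$ permutes the red forms of $t$-exceptional diforms, and it has $\psi(\sigma)=\sigma\prod_{p\mid\sigma}(1+1/p)$ orbits on oriented edges. Call an orbit \emph{flooded} if it meets the river of $\Qr$ for some $t$-exceptional $Q$. Write $F_\sigma(t)$ for the proportion of flooded orbits.

\begin{thm}\label{main}
Let $t>3$.
\begin{enumerate}
\item Suppose $D(t)>1/2$. Every sufficiently large level has infinitely many $t$-exceptional integral diforms, whose red forms are pairwise inequivalent even up to scaling. Moreover $\liminf_{\sigma\to\infty}F_\sigma(t)>0$, and
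\[
\liminf_{\sigma\to\infty}\ \dim_H\{\xi:\Lag(\xi)<t,\ \Lag(\sigma\xi)<t\}\ \ge\ 2D(t)-1 .
\]
\item Suppose $D(t)<1/2$. Then $F_\sigma(t)=O(\sigma^{-c})$ for some $c=c(t)>0$.
\item Suppose $D(t)<1/6$. For all $\sigma$ outside a set of density zero, every diform of level $\sigma$ satisfies $\mu_Q\le\sqrt\Delta/t$.
\end{enumerate}
\end{thm}

Parts (1) and (2) show that the threshold is sharp for $F_\sigma(t)$. Some levels must be excluded in (3), since $h(p)=\sqrt5$ for primes $p\equiv\pm1 \pmod 5$.

\begin{corollary}\label{cor}
Let $t_0=\min\{t:D(t)=1/6\}$. Then
\[
3<t_0\le\limsup_{\sigma\to\infty}h(\sigma)\le3.334385 .
\]
For every sufficiently large $\sigma$, there is a quadratic irrational $\xi$ such that the periods of $\xi$ and $\sigma\xi$ contain only $1$s and $2$s. In particular, only finitely many primes share the property of $67$.
\end{corollary}
\begin{proof}
The inequalities follow from (1), (3) and the continuity of $D$. For the rest, apply (1) with $t=3.4$. If $\xi$ is a root of $\Qb$, then $\sigma\xi$ is a root of $\Qr$. A sequence of Markoff value less than $\sqrt{12}$ has no digit above $2$.
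\end{proof}

We prove (2) and (3) in Section \ref{below}, and (1) in Sections \ref{walk}--\ref{above}. The exact value of $\limsup h(\sigma)$ is not determined here.

\section{Below the threshold}\label{below}

Give $G=SL_2(\RR)$ a left-invariant Riemannian metric, and the Haar measure $dg$ for which $\Gamma\backslash G$ has volume one. The total variation of a measure $\phi$ is written $|\phi|$.

\subsection{Hecke points}

Let $\cH_\sigma=\Gamma M_\sigma\Gamma/\sqrt\sigma\subset G$. Its points are the primitive integer matrices of determinant $\sigma$, rescaled. The map $\gamma\mapsto M_\sigma\gamma/\sqrt\sigma$ identifies $\Gamma^0(\sigma)\backslash\Gamma$ with $\Gamma\backslash\cH_\sigma$. Let $m_\sigma$ be the measure with mass $1/\psi(\sigma)$ at each point of $\cH_\sigma$.

\begin{lemma}\label{hecke}
As $\sigma\to\infty$, the measures $m_\sigma$ converge weakly to $dg$. In a fixed compact set, distinct points of $\cH_\sigma$ are $\gg\sigma^{-1/2}$ apart, and $m_\sigma(B(g,r))\ll r^3$ for $\sigma^{-1/25}\le r\le1$.
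\end{lemma}
\begin{proof}
The separation is clear. The Hecke operator which averages over $\Gamma\backslash\cH_\sigma$ has norm $O(\sigma^{-1/5})$ on the functions of mean zero in $L^2(\Gamma\backslash G)$; see \cite{COU}. It commutes with right translations. Apply it to the periodization of a test function $\varphi$ supported in a fixed compact set, and evaluate at the identity. Sobolev's inequality gives
\[
\int\varphi\,dm_\sigma=\int\varphi\,dg+O(\sigma^{-1/5}\|\varphi\|_{C^2}).
\]
For a bump function of radius $r$, the right side is $O(r^3+\sigma^{-1/5}r^{-2})$.
\end{proof}

\subsection{Flooded edges}

Every BQF of discriminant $1$ is $f_0\circ k$, where $f_0(u,v)=uv$ and $k\in G$ is unique up to a diagonal factor on the left. Fix $t$ and a large $R=R(t)$, and consider the compact set
\[
\cK=\{k\in G:\|k\|\le R,\ \Mar(f_0\circ k)\le t\}.
\]
We use two properties of $\cK$.
\begin{itemize}
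\item If $\Mar(f_0\circ k)\le t$, then $k\Gamma$ meets $\cK$. Indeed, the lattice $k\ZZ^2$ has no nonzero vector shorter than $\sqrt{2/t}$, so it has a bounded basis.
\item The forms $f_0\circ k$ with $k\in\cK$ make up a set of upper box dimension at most $2D(t)$. Indeed, each is equivalent to a form with one root in $(0,1)$ and one below $-1$. This condition is open, so finitely many equivalences suffice. The two roots are then $x$ and $-1/x^*$, with $x,x^*\in K_t$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $Q$ be $t$-exceptional with $\Delta=1$, and let $\gamma$ lie on the river of $\Qr$. The outer coefficients of $\Qr\circ\gamma$ have opposite signs and absolute value at least $1/t$. Since $\Delta=1$, all three coefficients are bounded. Hence $\Qr\circ\gamma=f_0\circ k_1$ with $k_1\in\cK$.

Put $g=M_\sigma\gamma/\sqrt\sigma$. Then $\Qb=f_0\circ k_1g^{-1}$, so $k_1g^{-1}\Gamma$ meets $\cK$. In other words, $\Gamma g$ meets $\cK^{-1}\cK$. It follows that $F_\sigma(t)\le m_\sigma(\cK^{-1}\cK)$.

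A point $k_2^{-1}k_1$ is specified by two forms and one diagonal parameter. So $\cK^{-1}\cK$ has upper box dimension at most $4D(t)+1<3$. Cover it by balls of radius $\sigma^{-1/25}$ and apply Lemma \ref{hecke}.
\end{proof}

\subsection{Levels without exceptions}

The next argument begins with a version of Davenport's simplex lemma.

\begin{proof}[Proof of Theorem \ref{main}(3)]
Fix $d$ with $D(t)<d<1/6$. We count the levels $\sigma\le N$ which carry a $t$-exceptional diform $Q$, scaled so that $\Delta=1$. Put $H=C\sqrt N$ and $\delta=cH^{-3}$, with $C$ large and $c$ small in terms of $\cK$.

Write $\Qr=f_0\circ h_1$ and $\Qb=f_0\circ h_2$, with $h_2M_\sigma h_1^{-1}=\sqrt\sigma I$. The lattice $\Lambda=h_2M_2(\ZZ)h_1^{-1}$ contains $\sqrt\sigma I$ as a primitive vector. For $s\in\RR$, put $a_s=\diag(e^{s/2},e^{-s/2})$ and choose $k_i\in a_sh_i\Gamma\cap\cK$. Then
\[
a_s\Lambda a_s^{-1}=k_2M_2(\ZZ)k_1^{-1}
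\]
is a bounded distortion of $\ZZ^4$.

Let $V_s(\delta)$ be the span of those $Y\in\Lambda$ for which $a_sYa_s^{-1}$ has diagonal entries at most $H$ and off-diagonal entries at most $\delta H$, in absolute value. It contains $I$. The exterior product of three matrices obeying these bounds has norm $O(\delta H^3)=O(c)$, while three independent lattice vectors give norm $\gg1$. Hence $\dim V_s(3\delta)\le2$ for all $s$.

\emph{Case 1: $\dim V_s(\delta)=1$ for some $s$.} Attach to $\sigma$ the pair $(f_0\circ k_1,f_0\circ k_2)$ at this $s$. Suppose that the pair attached to another such level $\sigma'$ lies within $c'\delta$, with $c'$ small. Then each $k_i'k_i^{-1}$ is within $O(c'\delta)$ of a bounded diagonal matrix. For the primitive integer matrix $M'=\sqrt{\sigma'}(k_2')^{-1}k_1'$, the matrix $k_2M'k_1^{-1}$ therefore obeys the bounds defining $V_s(\delta)$. So it equals $\pm\sqrt\sigma I$, and $\sigma'=\sigma$. Thus Case 1 accounts for $O(\delta^{-4d})=O(N^{6d})=o(N)$ levels.

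\emph{Case 2: $\dim V_s(\delta)=2$ for all $s$.} For $|s-s'|\le1$ we have $V_{s'}(\delta)\subset V_s(3\delta)=V_s(\delta)$. So the plane $V=V_s(\delta)$ does not depend on $s$. A generator of $\bigwedge^2(\Lambda\cap V)$ stays of size $O(H^2)$ under conjugation by every $a_s$. It is therefore a combination of $E_{11}\wedge E_{22}$ and $E_{12}\wedge E_{21}$. Since $I\in V$, it equals $\pm X\,E_{11}\wedge E_{22}$ for some $X>0$, and $V$ is the plane of diagonal matrices.

Take $s=0$ and $f_i=f_0\circ k_i$. The pair $(f_1,f_2)$ determines the rank two lattice $\Pi=M_2(\ZZ)\cap k_2^{-1}Vk_1$, and hence determines $X$. If $Y_1,Y_2$ is a basis of $\Pi$, then $\det(Y_1v,Y_2v)=\pm Xf_1(v)$. The adjugates of $Y_1,Y_2$ give $\pm Xf_2$ in the same way. So $Xf_1$ and $Xf_2$ are integral forms of discriminant $X^2$. This integer is not a square, because $f_1$ does not represent zero.

The level $\sigma$ is the determinant of a vector of $\Pi$ of norm $O(H)$. The lattice $\Pi$ has covolume $\asymp X$ and two independent vectors of that size. So each pair $(f_1,f_2)$ accounts for $O(N/X)$ levels.

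Now count the pairs with $T\le X<2T$. Consider the primitive integral forms which are positive multiples of some $f_0\circ k$ with $k\in\cK$. Those of discriminant at most $Z^2$ are $\gg Z^{-2}$ apart after scaling to discriminant $1$, so there are $O(Z^{4d})$ of them. Those of discriminant exactly $Z^2$ are $\gg Z^{-1}$ apart, so there are $O(Z^{2d})$ of them.

Let $n_i$ be the content of $Xf_i$, and suppose by symmetry that $n_1\le n_2$. There are $O(T^{4d})$ pairs with $n_1>\sqrt T$. For the others, choose $n_1$ and $f_1$, which fixes $X^2$. Then choose $n_2$ among the divisors of $X^2$, and finally $f_2$. This gives
\[
\ll T^\epsilon\sum_{n_1\le\sqrt T}(T/n_1)^{6d}\ll T^{1/2+3d+\epsilon}
\]
pairs. Both exponents are less than $1$ for small $\epsilon$. So the pairs with $X\ge T_0$ account for $O(NT_0^{-c''})$ levels, for some $c''>0$.

The pairs with $X<T_0$ lie in a finite set independent of $N$. For each of them, $\det$ is an integral BQF on $\Pi$ of nonsquare discriminant $X^2$. Its values have density zero, since no inert prime divides a value exactly once. Let $N\to\infty$, and then $T_0\to\infty$.
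\end{proof}

\section{A walk on pairs of continued fractions}\label{walk}

From now on $D(t)>1/2$. We let $\Gamma\times\Gamma$ act on $G$ by $g\mapsto b^{-1}ga$. On $\cH_\sigma$ this is a form of the Raney transducer used in \cite{DDOW}. On $G$ it is the renormalization of pairs of Cantor sets studied by Moreira and Yoccoz \cite{MY}. The task is to show that the walk on $\cH_\sigma$ can be continued forever.

\subsection{Words}

Identify a word $a=(m_1,\ldots,m_l)$ of even length with the matrix $\prod_i\left(\begin{smallmatrix}0&1\\1&m_i\end{smallmatrix}\right)\in\Gamma$. The reversed word is the transpose $a^T$. Let $\rho_a$ be the inverse square of the lower right entry, and let $x_a=a(0)$. Then $\rho_a\rho_b/4\le\rho_{ab}\le\rho_a\rho_b$, and
\[
a(X)=x_a+\frac{\rho_aX}{1+c_aX}\qquad\text{with } 0\le c_a\le1 .
\]

Identify $v\in\mathfrak{sl}_2(\RR)$ with its vector field on the line, a polynomial $v(X)$ of degree at most $2$. Let $\dist$ be the angular metric on the projective line. The formula for $a(X)$ gives
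\begin{equation}\label{adj}
|\Ad(a^{-1})v|\asymp|v(x_a)|/\rho_a+|v'(x_a)|+\rho_a|v''| .
\end{equation}
It also gives, for $g$ in a fixed compact set and $\rho_a\asymp\rho_b$,
\begin{equation}\label{edge}
\|b^{-1}ga\|\asymp1+\dist(gx_a,x_b)/\rho_a .
\end{equation}

By \cite[Lemma 2]{Moreira}, there is a finite set of words $\cB$ with two properties. All bi-infinite concatenations have Markoff value at most a constant less than $t$. The Cantor set $K(\cB)$ of infinite concatenations has dimension $d$ as close to $D(t)$ as we please.

We may assume that the words of $\cB$ have one even length. Indeed, if $d'<d$, the sum of $\rho_a^{d'}$ over $a\in\cB^n$ grows exponentially in $n$, and only $O(n)$ lengths occur. So one length contributes more than $4$ when $n$ is large. The concatenations of two words of that length generate a Cantor set of dimension at least $d'$.

Fix such a $\cB$ with $d>1/2$, and put $\eta=d-1/2$. Let $\cW$ be the monoid generated by $\cB$. Fix $C_0$ with $\rho_{ab}\ge\rho_a/C_0$ for all $a\in\cW$ and $b\in\cB$. Put
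\[
\cW(r)=\{a\in\cW:r/C_0<\rho_a\le r\},\qquad S=\{a\in\cW:\rho/C_0\le\rho_a\le4C_0\rho\},
\]
where $\rho$ is a small power of $2$. \emph{Constants below may depend on $\cB$, but they do not depend on $\rho$ unless marked with it.}

By bounded distortion, $K(\cB)$ carries a measure giving the cylinder of $a$ mass $\asymp\rho_a^d$, and each interval $I$ mass $O(|I|^d)$. Hence $\#\cW(r)\asymp r^{-d}$, and
\begin{equation}\label{count}
\#\{a\in S:x_a\in I\}\ll(|I|/\rho)^d\qquad(|I|\ge\rho).
\end{equation}
The same holds for the reversed words, since $\rho_{a^T}=\rho_a$. A word has $O(1)$ prefixes in $S$, so it has at most $C^k$ factorizations into $k$ elements of $S$.

\subsection{Weights}

For $e=(a,b)\in S^2$, put $\tau_e(g)=b^{-1}ga$, $x_e=x_a$ and $x_e^*=x_{a^T}$. The automorphism $\iota(g)=(g^T)^{-1}$ is conjugation by $X\mapsto-1/X$. It preserves $\cH_\sigma$, and it conjugates $\tau_{(a,b)}^{-1}$ to $\tau_{(a^T,b^T)}$. We call this symmetry \emph{reversal}.

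Let $\chi\colon G\to[0,1]$ be smooth and $\iota$-invariant, with compact support $\Omega$. We require $\chi=1$ on a large compact set, independent of $\rho$, which is specified in Lemma \ref{growth}. Write $[x]=\max(|x|,\rho)$, and define
\begin{align*}
W_e^+(g)&=\rho^{2\eta}\sum_{e'}\chi(\tau_{e'}g)\,[x_e-x_{e'}]^{-\eta},\\
W_e^-(g)&=\rho^{2\eta}\sum_{e'}\chi(\tau_{e'}^{-1}g)\,[x_e^*-x_{e'}^*]^{-\eta},\\
w_e(g)&=\frac{\rho^{2\eta}\chi(g)\chi(\tau_eg)}{1+W_e^+(g)+W_e^-(\tau_eg)} .
\end{align*}
The weights $w_e$ are smooth and at most $\rho^{2\eta}$. If $|I|\ge\rho$ and $x_e\in I$, then $W_e^+(g)\ge|I|^{-\eta}\rho^{2\eta}\sum_{x_{e'}\in I}\chi(\tau_{e'}g)$, and similarly for $W_e^-$. Therefore
\begin{equation}\label{weights}
\sum_{x_e\in I}w_e(g)\le|I|^\eta\quad(|I|\ge\rho),\qquad \sum_ew_e(g)\le1,\qquad\sum_ew_e(\tau_e^{-1}g)\le1 .
\end{equation}

The \emph{walk} is the operator $\cT\phi=\sum_e(\tau_e)_*(w_e\phi)$ on measures. A \emph{path} from $g$ is a sequence $e_1,e_2,\ldots$ for which the numbers $w_{e_1}(g),w_{e_2}(\tau_{e_1}g),\ldots$ are all positive. The weight of a finite path is their product. Let $u_k(g)\le1$ be the total weight of the paths of length $k$ from $g$. Reversal turns the walk run backwards into the walk built from the reversed words. So all our estimates hold in both directions.

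The denominators in $w_e$ cost only a bounded factor at each step.

\begin{lemma}\label{growth}
There is $\lambda\in(0,1)$, independent of $\rho$, such that $\int u_k\,dg\gg\lambda^k$ for all $k\ge1$.
\end{lemma}
\begin{proof}
Fix $A,B\in\cW(\rho^k)$. Choose prefixes $A_j,B_j\in\cW(\rho^j)$, with $A_0,B_0$ empty and $A_k=A$, $B_k=B$. Writing $A_j=A_{j-1}a_j$ and $B_j=B_{j-1}b_j$, we have $e_j=(a_j,b_j)\in S^2$. Put $x=x_A$, and consider the transformations
\[
g(X)=y+\frac{\ell\,(X-x)}{1+c(X-x)},\qquad y\in B[0,1],\quad 1\le\ell\le2,\quad0\le c\le1/2 .
\]
On this family $dg\asymp dy\,d\ell\,dc$, so its measure is $\asymp\rho^k$. Since $gx=y$, the points $g_j=B_j^{-1}gA_j$ lie in a fixed compact set, by \eqref{edge}. We take $\chi=1$ on that set.

Fix $y$ and $c$, and let $\ell$ vary. This composes $g_j$ on the right with the hyperbolic element of multiplier $\ell$ whose fixed points are
\[
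x_j=A_j^{-1}x\in[0,1],\qquad\theta_j=A_j^{-1}(x-1/c)\in[-\infty,-1].
\]
So $g_jx_j$ is stationary. For $X\in[0,1]$, the point $g_jX$ stays within $O(|X-x_j|)$ of $g_jx_j$, and it moves monotonically with speed $\asymp|X-x_j|$.

Let $j<k$. Then $x_j\in a_{j+1}[0,1]$, so $x_j=x_{e_{j+1}}+O(\rho)$. Consider the terms $e'=(a',b')$ of $W^+_{e_{j+1}}(g_j)$ with $[x_{a'}-x_j]\asymp r$. By \eqref{edge}, such a term vanishes unless $x_{b'}$ is within $O(r)$ of $g_jx_j$. By \eqref{count}, this leaves $O((r/\rho)^{2d})$ terms. By \eqref{edge} again, each is nonzero for a set of $\ell$ of measure $O(\rho/r)$. Summing over dyadic $r\le1$,
\[
\int_1^2W^+_{e_{j+1}}(g_j)\,d\ell\ll\rho^{2\eta}\sum_r(r/\rho)^{2d-1}r^{-\eta}=\sum_rr^\eta\ll1 .
\]
For $j\ge1$ we have $-1/\theta_j\in a_j^T[0,1]$ and $-1/x_j\in[-\infty,-1]$. So reversal gives the same bound for $W^-_{e_j}(g_j)$.

By Jensen's inequality, the logarithm of the product of the $k$ denominators has mean at most $k\log(1/\lambda)$, for a constant $\lambda$. By Jensen's inequality again, the weight of $(e_1,\ldots,e_k)$ has mean at least $\rho^{2\eta k}\lambda^k$ over the family. Distinct pairs $(A,B)$ give distinct paths, and there are $\gg\rho^{-2dk}$ pairs. The total is $\gg\rho^{-2dk}\rho^k\rho^{2\eta k}\lambda^k=\lambda^k$.
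\end{proof}

\section{Flattening}

Put $\kappa=\eta/90$. We show that the walk spreads out a measure of any dimension between $\kappa$ and $3-\kappa$, and that it has few eigenmeasures of higher dimension.

\subsection{Boxes}

Write $N_\rho$ for the covering number by balls of radius $\rho$. We need He's extension \cite[Theorem 1]{He} of Bourgain's projection theorem \cite{Bourgain}, for planes in $\RR^3$.

\begin{thm}[He]\label{he}
Given $0<\alpha<3$ and $\kappa_0>0$, there is $\epsilon_0>0$ such that the following holds for small $\rho$. Let $A$ be a subset of the unit ball of $\RR^3$ with $N_\rho(A)\ge\rho^{-\alpha+\epsilon_0}$. Let $\nu$ be a probability measure on planes through $0$, described by their unit normals $n$. Suppose that
\[
N_\rho(A\cap B(v,r))\le\rho^{-\epsilon_0}r^{\kappa_0}N_\rho(A),\qquad\nu\{|\langle n,w\rangle|\le r\}\le\rho^{-\epsilon_0}r^{\kappa_0}
\]
for all $r\ge\rho$, all $v$, and all unit vectors $w$. Then there is a set of planes of $\nu$-measure at least $1-\rho^{\epsilon_0}$ on which the orthogonal projections $\pi$ satisfy
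\[
N_\rho(\pi A')\ge\rho^{-2\alpha/3-\epsilon_0}\quad\text{whenever } A'\subset A\text{ and } N_\rho(A')\ge\rho^{\epsilon_0}N_\rho(A).
\]
\end{thm}

Identify $\mathfrak{sl}_2(\RR)$ with $\RR^3$ by the coefficients of $v(X)$. For $x\in[0,1]$, let $\cP_x$ be its partition into \emph{boxes} according to the integer parts of $v(x)/\rho^2$, $v'(x)/\rho$ and $v''$. In this subsection, $\nu$ is a finitely supported measure on $[0,1]$ with $\nu(I)\le|I|^\eta$ whenever $|I|\ge\rho$.

The next lemma is a linear case of the multislicing estimates of B\'enard and He \cite{BH}. We include a proof.

\begin{lemma}\label{slice}
There is $\epsilon\in(0,1)$ such that the following holds for small $\rho$ and all $\alpha\in[\kappa,3-\kappa]$. Let $\mu$ be a measure on a dyadic unit cube, with $\mu(U)\le r^\alpha$ for every dyadic cube $U$ of side $r\in[\rho^2,1]$. For each $x$, let $A_x$ be a union of at most $|\mu|\rho^{-\alpha-\epsilon}$ boxes of $\cP_x$. Then $\int\mu(A_x)\,d\nu(x)\le\rho^\epsilon|\mu|$.
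\end{lemma}
\begin{proof}
If the statement holds for $(\alpha,\epsilon)$, then it holds for $(\alpha',\epsilon/2)$ when $|\alpha'-\alpha|\le\epsilon/10$, as one sees by multiplying $\mu$ by $\rho^{\epsilon/5}$. By compactness we may therefore fix $\alpha$. Suppose that the conclusion fails. Write $\lesssim$ for an inequality up to a factor $\rho^{-O(\epsilon)}$, and put $m=|\mu|\le1$.

We use the following remark twice. Suppose that events $Y_x$ in a probability space satisfy $\int\mathbb P(Y_x)\,d\nu\gtrsim1$. Then there are $x_1,x_2,x_3$, at mutual distances $\gtrsim1$, with $\mathbb P(Y_{x_1}\cap Y_{x_2}\cap Y_{x_3})\gtrsim1$. Indeed, the integral of this probability against $\nu^3$ is $\gtrsim1$ by H\"older's inequality, and the triples with two points within $r\ge\rho$ have measure $O(r^\eta)$.

Discard the dyadic $\rho$-cubes of mass below $\rho^4m$, and sort the others by mass. We find a family $\cC$ of $N$ such cubes, each of mass in $[p,2p]$, with
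\[
\sum_{U\in\cC}\int\mu(A_x\cap U)\,d\nu\ge\rho^{2\epsilon}m .
\]
Thus $Np\le m\lesssim Np$, and $p\le\rho^\alpha$. Call $U\in\cC$ \emph{full} for $x$ if $\mu(A_x\cap U)\ge\rho^{3\epsilon}p$. Call it \emph{flat} for $x$ if it is full and meets at most
\[
L=\rho^{C_1\epsilon}(p\rho^{-2\alpha})^{1/3}
\]
of the boxes of $A_x$. Here $C_1$ is a large constant.

Each $U$ is flat only for a set of $x$ of measure at most $\rho^{3\epsilon}$. Otherwise the remark gives three separated points for which $U$ is flat and $\mu(U\cap A_{x_1}\cap A_{x_2}\cap A_{x_3})\gtrsim p$. On this intersection each value $v(x_i)$ lies in at most $L$ intervals of length $\rho^2$. By Lagrange interpolation, the intersection is covered by $\lesssim L^3$ cubes of side $\rho^2$. So $p\lesssim L^3\rho^{2\alpha}$, which is false when $C_1$ is large.

Let $\cC_x$ be the family of cubes which are full but not flat for $x$. The other cubes contribute at most $3\rho^{3\epsilon}m$ to the sum above. Hence the set $J=\{x:\#\cC_x\ge\rho^{3\epsilon}N\}$ has $\nu(J)\gtrsim1$.

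Let $N_x$ be the $\rho$-covering number of the image of $\bigcup\cC_x$ under $v\mapsto(v(x),v'(x))$. Boxes and $\rho$-cubes both have images of diameter $O(\rho)$. So we can choose $\gg N_x$ cubes of $\cC_x$, no two of which meet a common box. This gives $N_xL\ll m\rho^{-\alpha-\epsilon}$, and therefore
\begin{equation}\label{proj}
N_x\lesssim N^{2/3}(mp\rho^{-\alpha})^{1/3}.
\end{equation}

By the remark, there are separated $x_1,x_2,x_3\in J$ whose families $\cC_{x_i}$ share $\gtrsim N$ cubes. The kernels of the three maps are spanned by the polynomials $(X-x_i)^2$, whose determinant is $\gtrsim1$ in absolute value. The Loomis--Whitney inequality gives $N^2\lesssim N_{x_1}N_{x_2}N_{x_3}$. By \eqref{proj}, $mp\rho^{-\alpha}\gtrsim1$. Since $m\le1$ and $p\le\rho^\alpha$, we conclude that $m\gtrsim1$ and $p\gtrsim\rho^\alpha$.

Thus $\rho^{-\alpha}\lesssim N\lesssim\rho^{-\alpha}$, and a ball of radius $r\ge\rho$ meets $\lesssim r^\alpha N$ cubes of $\cC$. For a unit vector $w$, the set of $x$ with $|\langle(X-x)^2,w\rangle|\ll r$ lies in $O(1)$ intervals of length $\sqrt r$. So Theorem \ref{he} applies to a translate of $\bigcup\cC$ and to the planes normal to $(X-x)^2$, with $\nu|_J$ normalized and $\kappa_0=\min(\alpha,\eta/2)$. It gives $N_x\gg\rho^{-2\alpha/3-\epsilon_0}$ for some $x\in J$. This contradicts \eqref{proj} when $\epsilon$ is small.
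\end{proof}

Fix $\beta=\epsilon/4$ and $q=1+\beta$.

\begin{lemma}\label{lq}
For small $\rho$, all $\alpha\in[\kappa,3-\kappa]$, and every finite positive measure $\mu$ on a fixed bounded set,
\[
\int\sum_{P\in\cP_x}\mu(P)^q\,d\nu(x)\le\rho^{\alpha\beta+\epsilon\beta/2}\sum_rr^{-\alpha\beta}\sum_{U}\mu(U)^q .
\]
Here $r$ runs over powers of $2$ in $[\rho^2,1]$, and $U$ over dyadic cubes of side $r$.
\end{lemma}
\begin{proof}
At the cost of a constant, we may assume that $\mu$ lives on one unit cube. Let $\Theta(v)$ be the maximum of $\mu(U)/r^\alpha$ over the cubes $U$ containing $v$. It lies between $|\mu|$ and $\rho^{-6}|\mu|$. So $\mu$ is the sum of its $O(\log(1/\rho))$ restrictions $\mu_i$ to the sets $\{2^{i-1}<\Theta\le2^i\}$.

Apply Lemma \ref{slice} to $2^{-i}\mu_i$. The boxes with $\mu_i(P)>2^i\rho^{\alpha+\epsilon}$ carry $\mu_i$-mass at most $\rho^\epsilon|\mu_i|$, after integration over $x$. Every box has $\mu_i(P)\le2^i$. Since $(\alpha+\epsilon)\beta\le\epsilon$,
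\[
\int\sum_P\mu_i(P)^q\,d\nu\le2\rho^{(\alpha+\epsilon)\beta}\,2^{i\beta}|\mu_i| .
\]
Finally, $\sum_i2^{i\beta}|\mu_i|\le2\int\Theta^\beta d\mu\le2\sum_rr^{-\alpha\beta}\sum_U\mu(U)^q$. Adding the pieces costs a power of $\log(1/\rho)$, which $\rho^{\epsilon\beta/2}$ absorbs.
\end{proof}

\subsection{Two estimates for the walk}

For a finite positive measure $\phi$ on $G$ and $r\le1$, put
\[
\cE_\phi(r)=r^{-3}\int_G\phi(B(g,r))^q\,dg .
\]
This is comparable to $\sum_U\phi(U)^q$, for any partition into cells of size $\asymp r$.

\begin{prop}\label{flatten}
For small $\rho$ there is $r_0=r_0(\rho)\in(0,\rho^3)$ such that, for all $r\le r_0$, all $\alpha\in[\kappa,3-\kappa]$ and all $\phi$,
\[
r^{-\alpha\beta}\cE_{\cT\phi}(r)\le\rho^{\epsilon\beta/4}\sup_{\rho r\le r'\le r/\rho}(r')^{-\alpha\beta}\cE_\phi(r').
\]
\end{prop}
\begin{proof}
For $e=(a,b)$ we have $\tau_e^{-1}B(g,r)=\tau_e^{-1}(g)\,O_e$, where $O_e=aB(1,r)a^{-1}\subset B(1,Cr/\rho)$. Put $\zeta=\rho/(\#S)^2$. Choose $r_0$ so small that each $w_e$ varies by at most $\zeta$ on balls of radius $Cr/\rho$. Then
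\[
\cT\phi(B(g,r))\le\sum_e\big(w_e(\tau_e^{-1}g)+\zeta\big)\,\phi\big(\tau_e^{-1}(g)O_e\big).
\]
The coefficients sum to at most $2$, by \eqref{weights}. Each $\tau_e$ preserves $dg$, so convexity gives
\[
\cE_{\cT\phi}(r)\ll r^{-3}\sum_e\int(w_e(g)+\zeta)\,\phi(gO_e)^q\,dg .
\]

Cover $G$ by balls $B(g_i,r/\rho)$ with $r/\rho$-separated centres, and use the charts $v\mapsto g_i\exp(rv/\rho)$. Let $\mu_i$ be the restriction of $\phi$ to $B(g_i,2Cr/\rho)$, read in the chart. There the group law differs from addition by $O(r/\rho)=O(\rho^2)$. By \eqref{adj}, the set $gO_e$ therefore lies in $O(1)$ boxes of $\cP_{x_e}$, neighbouring the box of $g$. Each box has Haar measure $\asymp r^3$. So the $i$th ball contributes
\[
\ll\int\sum_{P\in\cP_x}\mu_i(P)^q\,d\nu_i(x),\qquad\nu_i=\tfrac13\sum_e(w_e(g_i)+2\zeta)\,\delta_{x_e}.
\]
By \eqref{weights}, Lemma \ref{lq} applies to $\nu_i$. A cube of side $r''$ in the chart has size $\asymp r'=r''r/\rho$ in $G$. Summing over $i$, we get
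\[
\cE_{\cT\phi}(r)\ll\rho^{\epsilon\beta/2}\sum_{r'}(r/r')^{\alpha\beta}\cE_\phi(r'),
\]
with $O(\log(1/\rho))$ values $r'\in[\rho r,r/\rho]$.
\end{proof}

Call a probability measure $\Psi$ \emph{spread} if $\cE_\Psi(r)=O(r^{(3-\kappa)\beta})$ as $r\to0$. The next proof uses a Sobolev estimate of the kind that Tsujii \cite{Tsujii} proves for expanding semiflows.

\begin{prop}\label{finite}
For small $\rho$, only finitely many $z\ge\lambda^2/4$ admit a spread measure $\Psi$ with $\cT\Psi=z\Psi$.
\end{prop}
\begin{proof}
Put $s=\eta/8$. Identify measures with distributions by means of $dg$, and write $\|\cdot\|_{-s}$ for the norm of the Sobolev space $H^{-s}$. We first show that, for $\phi$ supported in a fixed compact neighbourhood of $\Omega$,
\begin{equation}\label{sob}
\|\cT\phi\|_{-s}\le C\rho^s\|\phi\|_{-s}+C_\rho\|\phi\|_{-s-1/2}.
\end{equation}

Let $\Lambda$ be a properly supported classical pseudodifferential operator with principal symbol $|\xi|^{-s}$, where covectors are trivialized by left translation. For $e=(a,b)$, the operator $\Lambda_e=(\tau_e)_*^{-1}\Lambda(\tau_e)_*$ has principal symbol $|\xi\circ\Ad(a)|^{-s}$. Up to an operator of order $-s-1$, we have $\Lambda\cT\phi=\sum_e(\tau_e)_*(w_e\Lambda_e\phi)$. By Cauchy--Schwarz and \eqref{weights}, the squared $L^2$ norm of this sum is at most
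\[
\sum_e\int w_e|\Lambda_e\phi|^2\,dg=\Big\langle\sum_e\Lambda_e^*w_e\Lambda_e\phi,\ \phi\Big\rangle .
\]

We bound the principal symbol on the right for $|\xi|=1$. Let $p_\xi(x)$ be the value of $\xi$ on $(X-x)^2$. It is a polynomial in $x$ of degree at most $2$ and norm $\asymp1$. By \eqref{adj},
\[
|\xi\circ\Ad(a)|\gg\rho^{-1}\max(|p_\xi(x_a)|,\rho^2).
\]
The $e$ for which this maximum is $\asymp r^2$ have $x_e$ in $O(1)$ intervals of length $r$, so their total weight is $O(r^\eta)$. Summing over dyadic $r$,
\[
\sum_ew_e(g)|\xi\circ\Ad(a)|^{-2s}\ll\rho^{2s}\sum_rr^{\eta-4s}\ll\rho^{2s}.
\]
G\aa rding's inequality and the ellipticity of $\Lambda$ now give \eqref{sob}.

Let $Y_0$ be the space of finite complex measures supported in $\Omega$, and $Y_1$ the space of $H^{-s}$ distributions supported in $\Omega$. Let $Y$ be the real interpolation space with norm
\[
\sup_{T>0}\ T^{-\beta}\inf\{|\phi_0|+T\|\phi_1\|_{-s}:\phi=\phi_0+\phi_1,\ \phi_i\in Y_i\}.
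\]
Let $\mathcal J$ be convolution with a smooth probability density supported very near $1$. Then $\cT(1-\mathcal J)$ has norm at most $2$ on $Y_0$. By \eqref{sob}, it has norm $O(\rho^s)$ on $Y_1$, since $1-\mathcal J$ is as small as we please from $Y_1$ to $H^{-s-1/2}$. Hence it has norm $O(\rho^{s\beta})$ on $Y$. The operator $\cT\mathcal J$ is smoothing, so it is compact on $Y$. Thus $\cT$ has essential spectral radius $O(\rho^{s\beta})$ on $Y$. For small $\rho$ it has only finitely many eigenvalues $z\ge\lambda^2/4$.

It remains to show that a spread measure $\Psi$ on $\Omega$ belongs to $Y$. For $T\ge1$, take $\phi_0=\Psi$. For $T<1$, let $\phi_0$ be the restriction of $\Psi$ to the set of $g$ such that $\Psi(B(g,r))>T^{-1}r^{3-2\kappa}$ for some dyadic $r\le1$. Since $\int\Psi(B(g,r))^\beta d\Psi(g)\ll\cE_\Psi(r)$, Markov's inequality gives
\[
|\phi_0|\ll_\Psi T^\beta\sum_rr^{\kappa\beta}\ll_\Psi T^\beta .
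\]
The remainder $\phi_1$ gives mass $O(T^{-1}r^{3-2\kappa})$ to each ball of radius $r$. Since $\kappa<s$, its Riesz energy of exponent $3-2s$ is $O(T^{-1})$. So $T\|\phi_1\|_{-s}\ll T^{1/2}\le T^\beta$.
\end{proof}

\section{Above the threshold}\label{above}

Each $\tau_e$ preserves $\cH_\sigma$. So the walk restricts to a weighted directed graph on the finite set $\cH_\sigma\cap\Omega$.

\subsection{The walk at a large level}

As in the method of Bourgain and Gamburd \cite{BG}, flattening is started by a scarcity of short loops.

\begin{lemma}\label{girth}
Let $\rho$ be small, $\sigma$ large, and $\rho^{-k}\le\sigma^{1/20}$. Then at most $C^k\log\sigma$ paths of length $k\ge1$ join two given points of $\cH_\sigma$.
\end{lemma}
\begin{proof}
A path from $g=M/\sqrt\sigma$ to $g'$ gives words $A,B$ with $g'=B^{-1}gA$, whose entries are at most $\rho^{-k}$. The matrix $A$ determines both words, and hence determines the path up to $C^k$ choices. Fix one such pair $(A_0,B_0)$. For any other, the matrices $\gamma=AA_0^{-1}$ and $\gamma'=BB_0^{-1}$ satisfy $M\gamma=\gamma'M$, and their entries are $O(\sigma^{1/10})$.

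Suppose that two of the matrices $\gamma$ do not commute. Then only scalars commute with both, so these linear equations determine $M$ up to a scalar. By Cramer's rule, the primitive matrix $M$ has entries $O(\sigma^{3/10})$. This contradicts $\det M=\sigma$.

So the matrices $\gamma$ commute, and they lie in a cyclic subgroup of $PSL_2(\ZZ)$. The digits of $A$ and $A_0$ are bounded, so each $\gamma$ moves a base vertex of Conway's tree by $O(\log\sigma)$ edges. A cyclic subgroup either has order at most $3$ or translates along an axis of the tree. It therefore contains $O(\log\sigma)$ such elements.
\end{proof}

Now fix $\rho$, small enough for all the estimates above and below. By Proposition \ref{finite}, we can fix $z\in[\lambda^2/4,\lambda^2/2]$ which is not the eigenvalue of a spread measure, either for the walk or for its reversal.

\begin{prop}\label{apriori}
There is $C_\rho$ with the following property for all large $\sigma$. If $0\le\phi\le m_\sigma|_\Omega$ and the series $\Psi=\sum_{k\ge0}z^{-k}\cT^k\phi$ converges, then $|\Psi|\le C_\rho$.
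\end{prop}
\begin{proof}
Otherwise $|\Psi|\to\infty$ along a sequence of levels. Divide $\phi$ and $\Psi$ by $|\Psi|$. Then
\begin{equation}\label{res}
\Psi=\phi+z^{-1}\cT\Psi,\qquad|\Psi|=1,\qquad\phi\le m_\sigma|_\Omega,\qquad|\phi|\to0 .
\end{equation}
A weak limit $\Psi_\infty$ is a probability measure on $\Omega$ with $\cT\Psi_\infty=z\Psi_\infty$. We show that it is spread, contrary to the choice of $z$.

First we bound the atoms of $\Psi$. Iterate \eqref{res} $k$ times, with $k$ maximal subject to $\rho^{-k}\le\sigma^{1/20}$. By \eqref{weights}, $\cT m_\sigma\le m_\sigma$. Each path of length $k$ has weight at most $\rho^{2\eta k}$. Since $\rho$ is small, we have $1/z\le1/\rho$ and $C\rho^{2\eta}/z\le\rho^\eta$. So Lemma \ref{girth} gives, for large $\sigma$,
\[
\Psi(\{g\})\le k\rho^{-k}\sigma^{-1}+\rho^{\eta k}\log\sigma\le\sigma^{-\eta/30}=\sigma^{-3\kappa}.
\]

Choose a smooth function $p$ on $[0,2]$ with $p(0)=0$, $p(2)\le3\kappa$ and $\kappa\le p'\le3-\kappa$, and with $p'=3-\kappa$ near $0$. Define $\omega$ on $[\sigma^{-2},1]$ by $\omega(\sigma^{-u})=\sigma^{-p(u)}$. Then $\omega(r)\ge\max(r^3,\sigma^{-3\kappa})$. Consider the finite quantity
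\[
\Phi=\sup_{\sigma^{-2}\le r\le1}\big(\cE_\Psi(r)/\omega(r)^\beta\big)^{1/q}.
\]
We treat three ranges of $r$.
\begin{itemize}
\item If $r\ge r_0$, the ratio is $O_\rho(1)$, because $|\Psi|=1$.
\item If $r\le\sigma^{-1}$, a ball of radius $r$ contains at most one atom, by Lemma \ref{hecke}. So $\cE_\Psi(r)\ll\sigma^{-3\kappa\beta}\le\omega(r)^\beta$.
\item Suppose $\sigma^{-1}<r=\sigma^{-u}<r_0$, and put $\alpha=p'(u)$. By Taylor's theorem, $\omega(r')/\omega(r)=(1+o(1))(r'/r)^\alpha$ as $\sigma\to\infty$, uniformly for $\rho r\le r'\le r/\rho$. So Proposition \ref{flatten} gives $\cE_{\cT\Psi}(r)\le2\rho^{\epsilon\beta/4}\Phi^q\omega(r)^\beta$. By Lemma \ref{hecke}, we have $\phi(B(g,r))\ll\max(r,\sigma^{-1/25})^3\le\omega(r)$, and hence $\cE_\phi(r)\ll\omega(r)^\beta$.
\end{itemize}
In the last range, apply Minkowski's inequality to \eqref{res}. Altogether,
\[
\Phi\le O_\rho(1)+z^{-1}(2\rho^{\epsilon\beta/4})^{1/q}\,\Phi .
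\]
The last coefficient is at most $1/2$ for small $\rho$, since $z\ge\lambda^2/4$ and $\lambda$ does not depend on $\rho$. So $\Phi=O_\rho(1)$. For fixed $r$, we have $\omega(r)=r^{3-\kappa}$ once $\sigma$ is large. By Fatou's lemma, $\Psi_\infty$ is spread.
\end{proof}

\subsection{Exceptional diforms}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Since $z\le\lambda^2/2$, Lemma \ref{growth} lets us fix $k$ with $\int u_{2k}\,dg>4C_\rho z^k$. By Lemma \ref{hecke}, for all large $\sigma$,
\begin{equation}\label{mass}
\int u_{2k}\,dm_\sigma>3C_\rho z^k .
\end{equation}

\emph{Flooded edges.} Let $\mathcal D\subset\cH_\sigma\cap\Omega$ be the set of points from which no infinite path begins. The graph is finite, so the series of Proposition \ref{apriori} terminates for $\phi=m_\sigma|_{\mathcal D}$. Hence $\int_{\mathcal D}u_k\,dm_\sigma\le C_\rho z^k$.

The paths of length $k$ ending at a given point have total weight at most $1$. So the paths of length $2k$ with midpoint in $\mathcal D$ contribute at most $C_\rho z^k$ to \eqref{mass}. By reversal, the same holds for midpoints at which no infinite path ends. Thus the points lying on bi-infinite paths have $m_\sigma$-measure at least $C_\rho z^k$.

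Let $g$ be such a point. The first components of its path spell a bi-infinite concatenation of words of $\cB$, and so do the second components. Let $x,-1/x^*$ and $y,-1/y^*$ be the corresponding pairs of roots in Perron's formula. The forward half of the path gives prefixes $A_j,B_j$ with $B_j^{-1}gA_j\in\Omega$. This forces $\rho_{A_j}\asymp\rho_{B_j}$, so \eqref{edge} gives $gx=y$. By reversal, $g(-1/x^*)=-1/y^*$.

If $f$ has roots $x$ and $-1/x^*$, then both $f$ and $f\circ g^{-1}$ have Markoff value less than $t$. Write $g=\gamma_2^{-1}M_\sigma\gamma_1/\sqrt\sigma$ with $\gamma_1,\gamma_2\in\Gamma$. The pair
\begin{equation}\label{pair}
\Qr=f\circ\gamma_1^{-1},\qquad\Qb=f\circ g^{-1}\gamma_2^{-1}
\end{equation}
defines a $t$-exceptional diform. The roots of $f$ have opposite signs, so $\gamma_1$ lies on the river of $\Qr$. Each coset $\Gamma g$ meets $\Omega$ in $O(1)$ points. Therefore $\liminf F_\sigma(t)>0$.

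\emph{Integral diforms.} The spectral radius of $\cT$ on $\cH_\sigma\cap\Omega$ is at least $z$. Otherwise Proposition \ref{apriori} would apply to $\phi=m_\sigma|_\Omega$, and would bound the left side of \eqref{mass} by $C_\rho z^{2k}$. So there are a point $g$ and arbitrarily large $n$ for which the closed paths of length $n$ at $g$ have total weight at least $(z/2)^n$. Each has weight at most $\rho^{2\eta n}$, and gives words $A,B\in\cW$ with $gAg^{-1}=B$.

Each $A$ comes from at most $C^n$ paths, and only $O_\rho(n)$ word lengths occur. For large $n$ we thus obtain a set $\mathcal A$ of words of one length, with
\[
\#\mathcal A\ge(c\rho^{-2\eta})^n,\qquad\rho_A\ge(c\rho)^n\ \text{ and }\ gAg^{-1}\in\cW\ \text{ for } A\in\mathcal A .
\]
Here $c>0$ does not depend on $\rho$.

Let $A$ be any nonempty product of words of $\mathcal A$, and put $f(v)=\det(v,Av)$. Then $f\circ g^{-1}(v)=\det(v,gAg^{-1}v)$. Both forms are integral, and their periods lie in $\cW$. So a multiple of the diform \eqref{pair} is integral and $t$-exceptional. Since $\#\mathcal A\ge2$, these products have infinitely many primitive periods, up to rotation and reversal. They give infinitely many red forms which are inequivalent up to scaling.

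\emph{Dimension.} The map $g$ carries the attracting fixed point of each product $A$ to that of $gAg^{-1}$. These points are dense in $K(\mathcal A)$, so $gK(\mathcal A)\subset K(\cB)$. For $x\in K(\mathcal A)$, put $\xi=\gamma_2gx$. Then $\sigma\xi=\gamma_1x$, so $\Lag(\xi)<t$ and $\Lag(\sigma\xi)<t$. Each $A\in\mathcal A$ has derivative at least $\rho_A/4$ on $[0,1]$. Hence
\[
\dim_HK(\mathcal A)\ge\frac{\log\#\mathcal A}{\log(4(c\rho)^{-n})}\ge2d-1-O\Big(\frac1{\log(1/\rho)}\Big).
\]
Take the limit inferior in $\sigma$. Then let $\rho\to0$, and finally $d\to D(t)$.
\end{proof}

\section{Conclusion}

At large levels, the minimum value bound for diforms is governed by the dimension function of the classical Markoff spectrum. The proportion of flooded edges changes behaviour where $D$ crosses $1/2$, and beyond that point no bound $\mu_Q\le\sqrt\Delta/t$ can hold with finitely many exceptional classes. Two questions remain.

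\begin{enumerate}
\item Does $h(\sigma)$ tend to $3.334384\ldots$ along a set of levels of density one?
\item Is $h(67)$ the largest value of $h$ at a prime?
\end{enumerate}

For the first question, Theorem \ref{main} gives the upper bound at every large level. We expect a positive answer, because the average number of continuations of a path falls below one when $D(t)<1/2$. This is only a heuristic. Our proof excludes all exceptional diforms at almost all levels only when $D(t)<1/6$, and it gives no such statement for prime levels.

For the second question, Corollary \ref{cor} leaves finitely many primes, and \cite{DDOW} settles those below $2000$. Proposition \ref{apriori} rests on a compactness argument, so we have no explicit bound for the others.

\end{document}
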